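\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{xcolor}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\scrP}{\mathscr{P}}
\newcommand{\rstr}{{\upharpoonright}}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\baselineskip=17pt

\title{An explicit surjection from pairs onto power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Peng, Shen, and Wu that, consistently with $\mathsf{ZF}$,
the set of $2$-element subsets of some infinite set $A$ maps onto the power set of $A$.
\end{abstract}

\subjclass[2010]{Primary 03E35; Secondary 03E10, 03E25}

\keywords{dual Specker problem, permutation model, power set, axiom of choice}

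\maketitle

\section{Introduction}

We write $\scrP(A)$ for the power set of a set $A$, $A^2$ for its Cartesian square,
and $[A]^2$ for the collection of its subsets with exactly two elements.

By Cantor's theorem~\cite{Cantor1892}, no set maps onto its own power set.
Specker~\cite{Specker1954} shows in $\mathsf{ZF}$ that $\scrP(A)$ does not inject into $A^2$ when $A$ is infinite.
The dual Specker problem, raised by Truss~\cite{Truss1973}, asks whether $\mathsf{ZF}$ also rules out
a surjection from $A^2$ onto $\scrP(A)$ for infinite $A$; the version for $[A]^2$ is raised by Halbeisen~\cite{Halbeisen2018}.
Surjections from $\omega\times A$ onto $\scrP(A)$ are indeed ruled out for such $A$, by a theorem of Peng and Shen~\cite{PengShen}.

In~\cite{PengShenWu}, Peng, Shen, and Wu settle both problems with a permutation model in which $[A]^2$ maps onto $\scrP(A)$.
Assuming the generalized continuum hypothesis below $\aleph_\omega$, they build a saturated coloring of pairs
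on each of $\omega$ many levels of atoms by transfinite recursion, and they obtain the automorphisms they need
from a transfinite back-and-forth argument. Another example is recorded by Ryan-Smith~\cite[Section~2]{RyanSmith}:
in the Feferman--Levy model, there is an infinite set $X$ such that $X^2$ maps onto $\mathbb{R}$ and $\mathbb{R}$ maps onto $\scrP(X)$.
That example lives in a symmetric extension by collapsing forcing, and has the further property,
not considered here, that $X$ does not map onto $\omega_1$.

In this note, we give a simpler proof of the theorem of Peng, Shen, and Wu.
Our atoms are indexed by $\{0,1\}$-valued functions, our group acts by addition modulo~$2$,
and the surjection is given by the single formula~\eqref{eq:phi}.
No saturated structure, extension of partial automorphisms, or hypothesis on cardinal arithmetic is needed.
From~\cite{PengShenWu} we keep the plan of arranging the atoms in $\omega$ levels
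and letting pairs from high levels name the sets supported by low levels,
as well as the final appeal to the Jech--Sochor theorem.
Letting a power of $\mathbb{Z}_2$ act on atoms is a classical device, familiar from the second Fraenkel model~\cite[\S4.4]{Jech1973}.

\section{Permutation models}

We recall the two general facts that we use; see \cite[Chaps.~4 and~6]{Jech1973}.
Work in $\mathsf{ZFA}+\mathsf{AC}$, set theory with atoms and choice.
A group $\mathcal{G}$ of permutations of the set $A$ of atoms acts on all sets by $gx=\{gy\mid y\in x\}$,
and $\sym(x)$ denotes the stabilizer of $x$ in $\mathcal{G}$.
A filter $\mathfrak{F}$ of subgroups of $\mathcal{G}$ is \emph{normal} if it is closed under conjugation
and contains the stabilizer of each atom. The associated \emph{permutation model} $\mathcal{V}$ consists of the atoms
and, recursively, of the sets $x\subseteq\mathcal{V}$ with $\sym(x)\in\mathfrak{F}$.
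The first fact is that $\mathcal{V}$ satisfies $\mathsf{ZFA}$.

The second is the Jech--Sochor theorem~\cite[Theorem~6.1]{Jech1973}, in the following case.
Let $\scrP^\omega(X)$ be the union of the sets $X_k$ ($k\in\omega$), where $X_0=X$ and $X_{k+1}=X_k\cup\scrP(X_k)$.
For every permutation model $\mathcal{V}$, there are a model $\mathcal{N}$ of $\mathsf{ZF}$, a set $\tilde{A}\in\mathcal{N}$,
and an $\in$-isomorphism from $\scrP^\omega(A)^{\mathcal{V}}$ onto $\scrP^\omega(\tilde{A})^{\mathcal{N}}$ sending $A$ to $\tilde{A}$.

\section{An abelian permutation model}

The idea of the construction is as follows. Each level of atoms is a copy of a vector space over $\mathbb{Z}_2$,
on which the group acts by translations. The levels grow so fast that every subset of $A$ in the model is coded by a single vector.
Reading the code requires an origin, and translations move the origin.
So we use two atoms: one carries the code, and the other serves as the origin.

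Define pure sets $I_n$ and $T_n$ for $n\in\omega$ by
\[
I_n=\omega\times\bigcup_{m<n}T_m\qquad\text{and}\qquad T_n=\{s\mid s:I_n\to\mathbb{Z}_2\},
\]
and put $I=\bigcup_{n\in\omega}I_n$ and $T=\bigcup_{n\in\omega}T_n$.
We have $I_n\subseteq I_{n+1}$, and the inclusion is proper by Cantor's theorem.
So each $u\in T$ lies in exactly one $T_n$; we call this $n$ the \emph{level} $\ell(u)$ of $u$.
Let $u\rstr I_n$ be the restriction of $u$ to $I_n\cap I_{\ell(u)}$.
It is an element of $T$ of level at most $n$, and so
\begin{equation}\label{eq:index}
\langle k,u\rstr I_n\rangle\in I_{n+1}\qquad\text{for all $k,n\in\omega$ and $u\in T$.}
\end{equation}

We add two $\mathbb{Z}_2$-valued functions pointwise \emph{on the intersection of their domains}.
Thus, for $s,t\in T$, the sum $s+t$ is an element of $T$ of level $\min(\ell(s),\ell(t))$.
Let $\mathcal{G}$ be the additive group of all functions from $I$ to $\mathbb{Z}_2$.
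For $g\in\mathcal{G}$ and $s,t\in T$, we have
\begin{equation}\label{eq:invariant}
\ell(g+s)=\ell(s)\qquad\text{and}\qquad(g+s)+(g+t)=s+t.
\end{equation}

Take a model of $\mathsf{ZFA}+\mathsf{AC}$ whose set of atoms is $A=\{a_s\mid s\in T\}$, with the $a_s$ pairwise distinct,
and regard $\mathcal{G}$ as a group of permutations of $A$ by setting
\[
ga_s=a_{g+s}.
\]
The subgroups $\mathcal{G}_n=\{g\in\mathcal{G}\mid g\text{ vanishes on }I_n\}$ form a decreasing sequence.
They generate a normal filter, because $\mathcal{G}$ is abelian and $\sym(a_s)=\mathcal{G}_{\ell(s)}$.
Let $\mathcal{V}$ be the associated permutation model.

\begin{lemma}\label{lem:code}
If $C\in\mathcal{V}$ and $C\subseteq A$, then there are $n\in\omega$ and $s\in T_{n+1}$ such that
\[
C=\bigl\{a_u\in A\bigm|s\bigl(\ell(u),u\rstr I_n\bigr)=1\bigr\}.
\]
\end{lemma}
\begin{proof}
Take $n$ with $\mathcal{G}_n\subseteq\sym(C)$.
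By~\eqref{eq:index}, $\{\langle\ell(v),v\rstr I_n\rangle\mid a_v\in C\}$ is a subset of $I_{n+1}$;
let $s\in T_{n+1}$ be its characteristic function. The inclusion from left to right is immediate.
Conversely, if $s(\ell(u),u\rstr I_n)=1$, then there is an $a_v\in C$ with $\ell(v)=\ell(u)$ and $v\rstr I_n=u\rstr I_n$.
Extend $u+v$ by zeros to a function $g$ on $I$.
Then $g\in\mathcal{G}_n$ and $g+v=u$, whence $a_u=ga_v\in gC=C$.
\end{proof}

\begin{lemma}\label{lem:onto}
The model $\mathcal{V}$ satisfies that $[A]^2$ maps onto $\scrP(A)$.
\end{lemma}
\begin{proof}
For $n\in\omega$, $s\in T_{n+1}$, and $t\in T_{n+2}$, put
\begin{equation}\label{eq:phi}
\Phi(\{a_s,a_t\})=\bigl\{a_u\in A\bigm|(s+t)\bigl(\ell(u),(u+t)\rstr I_n\bigr)=1\bigr\},
\end{equation}
and put $\Phi(p)=\varnothing$ for all other $p\in[A]^2$.
This is well defined: the pair determines $n$, $s$, and $t$, since its two members have different levels,
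and by~\eqref{eq:index} the function $s+t\in T_{n+1}$ is evaluated at a point of its domain.

Let $g\in\mathcal{G}$. By~\eqref{eq:invariant}, adding $g$ to each of $s,t,u$ changes neither their levels nor the sums $s+t$ and $u+t$.
Therefore
\[
\Phi(gp)=g\Phi(p)\qquad\text{for all $p\in[A]^2$.}
\]
This gives $\sym(p)\subseteq\sym(\Phi(p))$, so every value of $\Phi$ lies in $\mathcal{V}$.
It also gives $\sym(\Phi)=\mathcal{G}$, so $\Phi\in\mathcal{V}$.

Given a subset $C$ of $A$ in $\mathcal{V}$, take $n$ and $s$ as in Lemma~\ref{lem:code}, and let $t$ be the zero function on $I_{n+2}$.
Then $s+t=s$, and $(u+t)\rstr I_n=u\rstr I_n$ for every $u\in T$. Hence $\Phi(\{a_s,a_t\})=C$.
\end{proof}

\begin{theorem}[Peng, Shen, and Wu]\label{thm:main}
If $\mathsf{ZF}$ is consistent, then so is $\mathsf{ZF}$ together with the statement that,
for some infinite set $A$, there is a surjection from $[A]^2$ onto $\scrP(A)$.
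\end{theorem}
\begin{proof}
In $\mathcal{V}$, the sets $[A]^2$ and $\scrP(A)$ and the surjection $\Phi$ of Lemma~\ref{lem:onto} all belong to $\scrP^\omega(A)$.
The Jech--Sochor isomorphism therefore carries $\Phi$ to a surjection from $[\tilde{A}]^2$ onto $\scrP(\tilde{A})$ in a model of $\mathsf{ZF}$.
The set $\tilde{A}$ is infinite there, since $\binom{k}{2}<2^k$ for all $k\in\omega$.
\end{proof}

Composing such a surjection with the map $\langle a,b\rangle\mapsto\{a,b\}$ for $a\neq b$,
and sending the diagonal to $\varnothing$, we recover the solution of the dual Specker problem.

\begin{corollary}[Peng, Shen, and Wu]
If $\mathsf{ZF}$ is consistent, then it does not refute the existence of an infinite set whose square maps onto its power set.
\end{corollary}

\end{document}
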